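\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}[1][]{\par\medskip\noindent\textbf{Proof#1}: }
\newcommand{\QED}{\hfill\textbf{QED}\par\medskip}

\title{Sharp decay of the relative entanglement entropy\\ of Dirac fields at large separation}
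\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relative entanglement entropy $E$ of the ground state of a Dirac field with mass gap $\mu$ across two regions at distance $d$ in an ultrastatic spacetime. If one region has compact boundary, then $E$ is at most $e^{-4\mu d}$ times a power of $d$, in every dimension and without a curvature hypothesis. This rate is optimal, and it is at least eight times the rate obtained by Hollands, Islam and Sanders. In Minkowski space, and whenever space has a factor $\R$, the optimal rate for one bounded region is $2\pi\mu$, and the decay for two bounded regions is Gaussian. For balls of diameters $\ell_A,\ell_B$ in Minkowski space we find $\log E=-\pi\mu d^2/(\sqrt{\ell_A}+\sqrt{\ell_B})^2+O(d\log d)$.
\end{abstract}

\section{Introduction}

The vacuum of a quantum field is entangled across spacelike separated regions, however far apart they are~\cite{VW}. The amount can be measured by the relative entanglement entropy $E$, introduced in~\cite{Vedral} and developed for quantum field theory in~\cite{Narnhofer,HS}. For the ground state of a Dirac-Majorana field of mass $m$ on an ultrastatic spacetime with spatial scalar curvature $R$, Hollands, Islam and Sanders~\cite{HIS} proved
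\begin{equation}\label{eq:HIS}
E\le \mathrm{cst.}\,e^{-Md/2},\qquad M^2=\inf\,(m^2+R/4)>0,
\end{equation}
where $d$ is the distance between the regions. They assume that spacetime is simply connected and has dimension $D=4,8,9,10$ mod $8$. Similar bounds hold with rate $m/2$ for the Klein-Gordon field and with any rate below $m$ for certain integrable models~\cite{HS}; thermal states are treated in~\cite{Islam}.

In this article we replace~\eqref{eq:HIS} by upper bounds that have matching lower bounds. Let $\mu\ge\max(m,M)$ be the gap of the 1-particle Hamiltonian. We find three regimes:
\begin{center}
\begin{tabular}{lll}
regions & geometry & $-\log E$ to leading order\\ \hline
one with compact boundary & arbitrary & $\ge 4\mu d$\\
one bounded & $\R\times Y$ & $\ge 2\pi\mu d$\\
both bounded, widths $\ell_A,\ell_B$ & $\R\times Y$ & $\ge\pi\mu d^2/(\sqrt{\ell_A}+\sqrt{\ell_B})^2$
\end{tabular}
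\end{center}
Each of the three is attained, see Thms.~\ref{thm:1}--\ref{thm:3}. As in~\cite{HIS}, the observables are the even elements of the field algebra.

Since $E$ bounds the number of Bell pairs that can be distilled per copy of the state~\cite{DHR}, the last line means that almost all vacuum correlations between two distant laboratories are useless for distillation. The factor $e^{-2\pi\mu d}$ in the second line is the Boltzmann weight of a particle of mass $\mu$ at the Unruh temperature $1/(2\pi d)$.

Gaussian decay has been observed numerically for a different quantity, the negativity of a massive scalar field on a lattice~\cite{Marcovitch,KS,GK}. For the massless scalar field in two dimensions the negativity has been computed exactly~\cite{Pye}. We know of no earlier proof of a faster than exponential upper bound for a massive field.

Our upper bounds combine three known ideas: domination by a separable functional~\cite{HS}, separability of small perturbations of a product state~\cite{ZHSL}, and Fredenhagen's cluster estimate~\cite{Fredenhagen}. The new step is to split the correlations according to modular energy, and to pay only for the part at high modular energy. The lower bounds use a Cauchy-Schwarz witness in the spirit of~\cite{HZ}. They also use superoscillating test functions, which were applied to vacuum entanglement in~\cite{RRS}.

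\section{Dirac quantum field theory on curved spacetime}\label{sec:field}

We use the self-dual formalism of Araki~\cite{Araki}. Spacetime is $\R\times\sC$ with metric $\dd t^2-h$, where $(\sC,h)$ is connected, complete and of dimension $D-1\ge1$. Let $\sK$ be the space of square-integrable sections of a hermitian vector bundle over $\sC$. We write $\sK(V)$ for the sections vanishing outside $V$, and $1_V$ for the corresponding projector.

The 1-particle Hamiltonian $H$ is a symmetric first order differential operator with smooth coefficients whose principal symbol squares to $h^{ij}\xi_i\xi_j$. It is essentially self-adjoint, and $e^{\ri tH}$ enlarges supports by at most the distance $|t|$~\cite{Chernoff}. We are also given a fibrewise anti-unitary involution $\Gamma$ with $\Gamma H=-H\Gamma$. Our only further assumption is
\begin{equation}
\mu:=\inf\operatorname{spec}|H|>0 .
\end{equation}
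The positive and negative spectral projectors of $H$ are called $P_\pm$, so that $\Gamma P_+\Gamma=P_-$.

This is the setting of the Dirac-Majorana field in~\cite{HIS}. There $H=H_0+m\beta$, where the involution $\beta$ anti-commutes with the massless Hamiltonian $H_0$. Hence
\[
H^2=H_0^2+m^2=\nabla^*\nabla+R/4+m^2 ,
\]
which gives $\mu\ge m$ for any curvature, and also $\mu\ge M$. A charged Dirac field in any dimension is included by passing to $H\oplus(-\bar H)$, with $\Gamma$ exchanging the summands.

The field $\psi(k)=\mathrm a^*(P_+k)+\mathrm a(P_+\Gamma k)$ acts on the fermionic Fock space over $P_+\sK$, whose vacuum vector $\Omega$ defines the ground state $\omega_0$. It satisfies $\psi(k)^*=\psi(\Gamma k)$ and $\{\psi(k)^*,\psi(k')\}=\langle k,k'\rangle$, so $\|\psi(k)\|\le\|k\|$. The even polynomials in $\psi(k)$, $k\in\sK(V)$, generate the v.~Neumann algebra $\sA(V)$. Algebras of disjoint regions commute.

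For $F=k_1\wedge\dots\wedge k_n$ let $\fN(F)$ be the normal ordered product of $\psi(k_1),\dots,\psi(k_n)$. By Wick's theorem, the linear extension of $\fN$ maps the even part of $\bigwedge\sK(V)$ onto the even polynomials in the fields in $V$. We will use
\begin{equation}\label{eq:wick}
\fN(F)\Omega=P_+k_1\wedge\dots\wedge P_+k_n,\quad
\|\fN(F)\|\le\prod_j\sqrt2\,\|k_j\|,\quad
[\psi(f)^*,\fN(F)\}=\fN(\iota_fF).
\end{equation}
Here $[\cdot,\cdot\}$ is the graded commutator and $\iota_f$ is the adjoint of $f\wedge{}$. The norm bound follows by expanding in creation and annihilation operators, since $\|P_+k\|+\|P_-k\|\le\sqrt2\|k\|$.

We speak of a \emph{product geometry} if $\sC=\R\times Y$ with the product metric and
\[
H=-\ri\alpha\partial_x+H_Y ,
\]
where $\alpha$ is a self-adjoint unitary endomorphism over $Y$ that anti-commutes with $H_Y$. The Dirac field on such a $\sC$ has this form. Examples are Minkowski space, where $\mu=m$, and the cylinder $\R\times S^{D-2}$.

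\section{Relative entanglement entropy and main results}

Let $A,B\subset\sC$ be open sets at positive distance, with $\partial A$ compact. Then $a\otimes b\mapsto\omega_0(ab)$ extends to a normal state on $\sA(A)\,\bar\otimes\,\sA(B)$, again called $\omega_0$. This follows from the expansion~\eqref{eq:expansion} below, which converges because $1_BP_+1_A$ is of trace class by Lemma~\ref{lem:sv}. A functional is \emph{separable} if it is a norm-convergent sum of products of positive normal functionals.

\begin{mydef}
The relative entanglement entropy of the ground state across $A$ and $B$ is $E(A,B):=\inf S(\omega_0\|\sigma)$. The infimum is over separable states $\sigma$, and $S$ is Araki's relative entropy.
\end{mydef}

We need two standard properties of $S$, see~\cite{OP}. If $\omega\le\lambda\sigma$, then $S(\omega\|\sigma)\le\log\lambda$. If $x$ is positive and invertible, then $S(\omega\|\sigma)\ge\omega(\log x)-\log\sigma(x)$. Our results are as follows.

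\begin{theorem}\label{thm:1}
Let $A$ have compact boundary and let $\rho>0$. There are constants $C,d_0$ such that for every $B$ with $d=\dist(A,B)\ge d_0$,
\begin{equation}
E(A,B)\le C\,(\mu d)^{4D+16}\,e^{-4\mu d}.
\end{equation}
They depend only on $\mu$, $\rho$, and on $h$ and $H$ within distance $2\rho$ of $\partial A$.

The rate is optimal. In a product geometry with $Y$ compact, the regions $A=\{x<0\}$ and $B=\{x>d\}$ satisfy $E(A,B)\ge C^{-1}d^{-6}e^{-4\mu d}$ for large $d$. So do $A=\{-L<x<0\}$ and $B=\{d<x<d+L\}$ if $L=L(d)$ is large enough.
\end{theorem}

\begin{theorem}\label{thm:2}
In a product geometry, let $A\neq\emptyset$ have compact closure. Then
\begin{equation}
\lim_{d\to\infty}\frac1d\,\log\sup_{\dist(A,B)\ge d}E(A,B)=-2\pi\mu ,
\end{equation}
and the same limit is obtained with half-spaces $B$.
\end{theorem}

\begin{theorem}\label{thm:3}
In a product geometry, let $A\subset\{-\ell_A<x<0\}$ have compact closure and let $B\subset\{d<x<d+\ell_B\}$. Then, for fixed $A,\ell_A,\ell_B$ and uniformly in $B$,
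\begin{equation}\label{eq:gauss}
\log E(A,B)\le-\frac{\pi\mu\,d^2}{(\sqrt{\ell_A}+\sqrt{\ell_B})^2}+O(d\log d),\qquad d\to\infty .
\end{equation}
Equality holds, with an error of the same order, in the following cases:
\begin{enumerate}
\item[(a)] $A$ and $B$ are balls of diameters $\ell_A,\ell_B$ at distance $d$ in Minkowski space;
\item[(b)] $Y$ is compact, and $A$ and $B$ are the full slabs.
\end{enumerate}
\end{theorem}

\begin{remark}
The optimality in Thm.~\ref{thm:1} concerns bounds whose constant depends only on the geometry near $\partial A$. One may instead fix a relatively compact $A$, allow the constant to depend on all of it, and ask for the best rate valid in every geometry. By Thms.~\ref{thm:1} and~\ref{thm:2} this rate lies between $4\mu$ and $2\pi\mu$; we do not determine it. The upper bound in Thm.~\ref{thm:2} uses the product structure only through~\eqref{eq:low}.
\end{remark}

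The next section reduces all three theorems to questions about $H$. From now on $C$ denotes constants that may change from line to line.

\section{Reduction to 1-particle estimates}

For a unit vector $f\in\sK$ put $\eps(f):=\min(\|P_+f\|,\|P_-f\|)$. A localized vector with small $\eps(f)$ has high modular energy.

\begin{proposition}\label{prop:upper}
Let $\partial A$ be compact and $\dist(A,B)\ge\rho$. There is a constant $C_0$, depending on the same data as in Thm.~\ref{thm:1}, with the following property. Suppose that $0<\delta\le\frac12$, $y\ge1$, and
\begin{equation}\label{eq:holder}
|\langle g,P_+f\rangle|\le e^{-y}\,\big(\eps(f)\eps(g)\big)^{1-\delta}
\end{equation}
for all unit vectors $f\in\sK(A)$, $g\in\sK(B)$. If $Z:=C_0\,(y/\delta)^{D+4}e^{-y}\le1$, then $E(A,B)\le Z^{2/\delta}$.
\end{proposition}

\pf
\emph{Step 1: decomposition of $T:=1_BP_+1_A$.} Consider $Q=1_AP_+1_A$ on $\sK(A)$. For $j=0,1,\dots$ there are two spectral subspaces of $Q$ on which
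\[
e^{-2j-2}<\min(Q,1-Q)\le e^{-2j},
\]
one with $Q\le\frac12$ and one with $Q>\frac12$. We say that they have level $j$. A unit vector $f$ in one of them has $\eps(f)\le e^{-j}$.

Let $A^c$ be the complement of $A$. Since $Q(1-Q)=|1_{A^c}P_+1_A|^2$, the vector $f'=1_{A^c}P_+[Q(1-Q)]^{-1}f$ satisfies
\begin{equation}\label{eq:partner}
f'\in\sK(A^c),\qquad 1_AP_+f'=f,\qquad\|f'\|\le\sqrt2\,e^{j+1}.
\end{equation}
The orthogonal complement of all these subspaces is $\ker Q(1-Q)$, on which $T$ vanishes. We decompose $\sK(B)$ in the same way.

By~\eqref{eq:holder}, a block of $T$ between subspaces of levels $j$ and $k$ has norm at most $b=e^{-y-(1-\delta)(j+k)}$. By Lemma~\ref{lem:sv} its trace norm is at most
\[
\sum_n\min(b,s_n(T))\le Cb\,(y+j+k)^{D+2}.
\]
The singular value decompositions of all blocks give $T=\sum_\nu s_\nu|g_\nu\rangle\langle f_\nu|$, with unit vectors $f_\nu,g_\nu$ of levels $j_\nu,k_\nu$. Put $J_\nu=j_\nu+k_\nu$ and $\delta'=\delta(1+1/y)\le1$. Then
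\begin{equation}\label{eq:sum}
30\sum_\nu s_\nu e^{(1-\delta')J_\nu}\le Ce^{-y}\sum_{j,k\ge0}(y+j+k)^{D+2}e^{-(j+k)\delta/y}\le\frac z2,\qquad z:=\frac Ze,
\end{equation}
for a suitable $C_0\ge e$.

\emph{Step 2: expansion of the state.} For a finite set $I$ of indices let $f_I,g_I$ be the ordered wedge products, and put $s_I=\prod_{\nu\in I}s_\nu$ and $J_I=\sum_{\nu\in I}J_\nu$. Let $a=\fN(F)$ and $b^*=\fN(G)$ be even polynomials in $A$ and $B$. By~\eqref{eq:wick} and the Cauchy-Binet formula,
\[
\omega_0(ab)=\langle b^*\Omega,a\Omega\rangle=\big\langle G,({\textstyle\bigwedge}T)F\big\rangle=\sum_{|I|\ \mathrm{even}}s_I\,\langle f_I,F\rangle\langle G,g_I\rangle .
\]
The functional $\phi_I(a):=\langle f_I,F\rangle$ has two descriptions.

First, by~\eqref{eq:wick} it is the vacuum expectation value of the iterated graded commutator of $a$ with the $\psi(f_\nu)^*$, $\nu\in I$. So it extends to a normal functional on $\sA(A)$ with $\|\phi_I\|\le2^{|I|}$.

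Second, by~\eqref{eq:partner} we have $\phi_I(a)=\langle\fN(f'_I)\Omega,a\Omega\rangle$. The operator $\fN(f_I')$ is even and localized in $A^c$, so it commutes with $\sA(A)$. Therefore
\[
|\phi_I(a)|\le\|\fN(f_I')\|\,\omega_0(a)\le\omega_0(a)\prod_{\nu\in I}2e^{j_\nu+1}\qquad\text{for }a\ge0 .
\]

The same holds for $\chi_I(b):=\langle G,g_I\rangle$. With $\omega_A,\omega_B$ the restrictions of $\omega_0$, we obtain the norm-convergent expansion
\begin{equation}\label{eq:expansion}
\omega_0=\omega_A\otimes\omega_B+\sum_{|I|=2,4,\dots}s_I\,\phi_I\otimes\chi_I .
\end{equation}
We take its hermitian part. Each $I$ then contributes two products $\phi\otimes\chi$ of hermitian normal functionals vanishing on $1$. Put $w_I=30^{|I|}s_I$ and note $4e^2<30$. Absorbing $s_I$, each product satisfies
\begin{equation}\label{eq:two}
\|\phi\|\,\|\chi\|\le w_I,\qquad\pm\phi\le t_A\omega_A,\qquad\pm\chi\le t_B\omega_B,\qquad t_At_B\le w_Ie^{J_I}
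\end{equation}
for some $t_A,t_B>0$. As only even $|I|\ge2$ occur, \eqref{eq:sum} gives
\begin{equation}\label{eq:total}
2\sum_Iw_Ie^{(1-\delta')J_I}\le2\big(\cosh(z/2)-1\big)\le z^2 .
\end{equation}

\emph{Step 3: low and high modular energy.} Call $I$ low if $e^{\delta'J_I}\le z^{-2}$, and high otherwise. By~\eqref{eq:total},
\[
2\sum_{I\ \mathrm{low}}w_Ie^{J_I}\le1,\qquad 2\sum_{I\ \mathrm{high}}w_I\le z^{2/\delta'} .
\]
For each product in~\eqref{eq:two}, the functional
\[
t_At_B\,\omega_A\otimes\omega_B+\phi\otimes\chi=\frac12\sum_\pm(t_A\omega_A\pm\phi)\otimes(t_B\omega_B\pm\chi)
\]
is separable. Hence $\omega_A\otimes\omega_B$ together with all low terms is a separable state.

For a high term, the Jordan decompositions give $\phi\otimes\chi\le|\phi|\otimes|\chi|$. The right side is separable and has norm at most $w_I$. So $\omega_0$ is dominated by a separable functional of norm at most $1+z^{2/\delta'}$, and $E(A,B)\le z^{2/\delta'}$. Finally $z\ge e^{-y}$, whence $z^{1/\delta'}=(z\cdot z^{-1/(y+1)})^{1/\delta}\le Z^{1/\delta}$.
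\QED

The next proposition goes in the opposite direction. It needs two modes on each side, because only even observables are available.

\begin{proposition}\label{prop:lower}
Let $f_0,f_1\in\sK(A)$ and $g_0,g_1\in\sK(B)$, and let $c>0$ be the smaller singular value of the matrix $c_{ij}=\langle g_i,P_+f_j\rangle$. If $c\ge4\max_j\|P_+f_j\|\max_i\|P_-g_i\|$, then
\[
E(A,B)\ge\frac{c^2}{256\,\max_j\|f_j\|^2\,\max_i\|g_i\|^2}.
\]
\end{proposition}

\pf
By scaling we may assume that all four vectors have norm at most $1$. We recombine each pair unitarily so that the matrix becomes diagonal, divide all vectors by $\sqrt2$, and scale down one vector if necessary. The new vectors have norm at most $1$ and satisfy
\[
\langle g_i,P_+f_j\rangle=c'\delta_{ij},\qquad\|P_+f_j\|\,\|P_-g_i\|\le c'/2,\qquad c':=c/2 .
\]
Put $u_j=\psi(f_j)$, $v_i=\psi(g_i)^*$, $X_{ij}=v_iu_j$, and
\[
W=X_{01}^*X_{01}+X_{10}^*X_{10}-X_{00}^*X_{11}-X_{11}^*X_{00}.
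\]
Since $X_{ij}^*X_{kl}=u_j^*u_l\;v_i^*v_k$, this is a self-adjoint element of $\sA(A)\otimes\sA(B)$ with $\|W\|\le4$.

For positive functionals $\phi,\chi$, the matrices $\phi_{jl}=\phi(u_j^*u_l)$ and $\chi_{ik}=\chi(v_i^*v_k)$ are positive. Hence
\[
(\phi\otimes\chi)(W)=\phi_{11}\chi_{00}+\phi_{00}\chi_{11}-2\re\phi_{01}\chi_{01}\ge0 ,
\]
and $\sigma(W)\ge0$ for every separable $\sigma$.

On the other hand $X_{ij}\Omega=c'\delta_{ij}\Omega+P_+\Gamma g_i\wedge P_+f_j$, and the last term has norm at most $c'/2$. This gives $\omega_0(W)\le-c'^2$ and $\|W\Omega\|\le\sum_{i,j}\|X_{ij}\Omega\|\le4c'$. Using $\log(1-x)\ge-x-x^2$ for $|x|\le\frac12$, we conclude
\[
S(\omega_0\|\sigma)\ge\omega_0\big(\log(1-W/32)\big)-\log\sigma(1-W/32)\ge\frac{c'^2}{32}-\frac{16c'^2}{32^2}=\frac{c^2}{256}.
\]
\QED

\section{Proof of the upper bounds}

Let $f\in\sK(A)$ and $g\in\sK(B)$ be unit vectors, with $\dist(A,B)\ge d$. Define
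\[
w(t)=\pm\langle g,e^{-\ri tH}P_\pm f\rangle\qquad\text{for }\pm\im t\le0 .
\]
By finite propagation speed the two definitions agree on $[-d,d]$. So $w$ is holomorphic in the plane cut along the real half-lines $|t|\ge d$. It satisfies $w(0)=\langle g,P_+f\rangle$ and
\begin{equation}\label{eq:w}
|w(t)|\le\|P_\pm g\|\,\big\|e^{-|\im t|\,|H|}P_\pm f\big\|\qquad\text{for }\pm\im t<0 .
\end{equation}

\pf[ of Theorem~\ref{thm:1}, upper bound]
We use Fredenhagen's argument~\cite{Fredenhagen}. In the cut plane $\re\sqrt{d^2-t^2}\le d+|\im t|$, so $w(t)\exp(\mu\sqrt{d^2-t^2})$ is bounded. Its modulus is at most $\|P_+g\|\|P_+f\|$ on the lower banks of the cuts, and at most $\|P_-g\|\|P_-f\|$ on the upper banks. Seen from $0$, each of these two sets has harmonic measure $\frac12$. The two-constants theorem gives
\[
|\langle g,P_+f\rangle|\le e^{-\mu d}\big(\eps(f)\eps(g)\big)^{1/2}.
\]
Now apply Prop.~\ref{prop:upper} with $\delta=\frac12$ and $y=\mu d$.
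\QED

We turn to product geometries. The involutions $\alpha$ and $\operatorname{sgn}H_Y$ anti-commute with each other and commute with $|H_Y|$. By the spectral theorem we may therefore identify
\[
\sK=L^2(\R;\mathbb C^2)\otimes L^2(X),\qquad H=-\ri\sigma_3\partial_x+\lambda\sigma_1 .
\]
Here $X$ is a measure space, $\lambda$ is a function on $X$ with essential infimum $\mu$, and supports in $x$ are preserved. For $f$ with components $f^1,f^2$ define the rapidity transform
\begin{equation}\label{eq:rap}
\tilde f(\theta)=\sqrt{\frac\lambda{4\pi}}\int_\R e^{\lambda x\sin\theta}\big(e^{\ri\theta/2}f^1(x)+e^{-\ri\theta/2}f^2(x)\big)\,\dd x,\qquad\theta=\theta_0+\ri s .
\end{equation}
The vector $e^{-\lambda x\sin\theta}(e^{\ri\theta/2},e^{-\ri\theta/2})$ solves the eigenvalue equation for $H$ with eigenvalue $\lambda\cos\theta$. The Plancherel and Paley-Wiener theorems thus give the following facts.
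\begin{enumerate}
\item[(i)] The restrictions of $\tilde f$ to the lines $\theta_0=0$ and $\theta_0=\pi$ identify $P_+\sK$ and $P_-\sK$ unitarily with $L^2(\R\times X)$. On both lines $H$ acts as $\lambda\cos\theta$.
\item[(ii)] $f$ is supported in $x\le0$ if and only if these restrictions are the boundary values of a function in the Hardy space $H^2$ of the strip $0<\theta_0<\pi$.
\item[(iii)] The anti-unitary map $g^\flat(x)=\overline{g(d-x)}$ commutes with $H$. If $f$ is supported in $x\le0$ and $g$ in $x\ge d$, then for every $\theta_0\in[0,\pi]$
\begin{equation}\label{eq:pair}
\langle g,P_+f\rangle=\int_X\int_\R\widetilde{g^\flat}(\theta)\,\tilde f(\theta)\,e^{-\lambda d\sin\theta}\,\dd s .
\end{equation}
\end{enumerate}
Formula~\eqref{eq:pair} is (i) when $\theta_0=0$, and follows for other $\theta_0$ by Cauchy's theorem.

\begin{lemma}\label{lem:interval}
Fix $\lambda>0$ and let $f\in L^2(\R;\mathbb C^2)$ be supported in $[-\ell,0]$. For $0<\delta\le\frac12$, $0\le\theta_0\le\pi$ and either sign,
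\[
|\tilde f(\theta)|\le C\delta^{-2}\,\|P_\pm f\|^{1-\delta}\|f\|^\delta\exp\Big[\lambda\ell\Big(\frac{1\mp\cos\theta_0}{\pi\delta}+C\Big)\cosh s\Big],
\]
where $C$ is a numerical constant.
\end{lemma}

\pf
Let $r=\ell/2$. Translating the support to $[-r,r]$ does not decrease $|\tilde f(\theta)|$, so we assume that this has been done. Put $z=\lambda\cos\theta$, $\varkappa=\lambda\sin\theta$, $a=(f^1+f^2)/2$ and $b=\ri(f^1-f^2)/2$. Then
\[
\tilde f(\theta)=\sqrt{\lambda/\pi}\,\big(F_1(z)\cos\tfrac\theta2+F_2(z)\sin\tfrac\theta2\big),
\]
where
\begin{align*}
F_1(z)&=\int\Big(a\cosh x\varkappa+(\lambda-z)\,b\,\frac{\sinh x\varkappa}\varkappa\Big)\dd x,\\
F_2(z)&=\int\Big(b\cosh x\varkappa+(\lambda+z)\,a\,\frac{\sinh x\varkappa}\varkappa\Big)\dd x .
\end{align*}
As $\varkappa^2=\lambda^2-z^2$, these functions are entire of exponential type at most $r$. By (i),
\[
\pi\|P_\pm f\|^2=\int_{\pm z>\lambda}\Big(\sqrt{\tfrac{z+\lambda}{z-\lambda}}\,|F_1|^2+\sqrt{\tfrac{z-\lambda}{z+\lambda}}\,|F_2|^2\Big)\dd z .
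\]
On $[-2\lambda,2\lambda]$ we have directly $|F_j|\le C\sqrt r\,(1+\lambda r)e^{\lambda r}\|f\|$. With $\nu=\pm z-(1+\delta)\lambda$ it follows that
\[
\|F_j\|_{L^2(\nu>0)}\le C\delta^{-1/4}\|P_\pm f\|,\qquad\|F_j\|_{L^2(\R)}\le Ce^{2\lambda r}\|f\| .
\]
We apply Lemma~\ref{lem:PW} in the variable $\nu$. The identity $|{\pm z}-\lambda|=\lambda(\cosh s\mp\cos\theta_0)$ gives
\[
|\nu|-\re\nu\le\lambda(1\mp\cos\theta_0)(1+\cosh s)+2\delta\lambda,\qquad|\nu|\le3\lambda\cosh s .
\]
The remaining factor $\sqrt{\lambda r}\,(|\cos\frac\theta2|+|\sin\frac\theta2|)$ is at most $Ce^{\lambda r\cosh s}$. The claim follows.
\QED

\pf[ of Theorem~\ref{thm:3}, upper bound]
Put $u=1/(\pi\delta)$. We insert Lemma~\ref{lem:interval} for $f$ and $g^\flat$ into~\eqref{eq:pair}, with the signs that realize $\eps(f)$ and $\eps(g)$. The coefficient of $-\lambda\cosh s$ in the exponent is
\[
d\sin\theta_0+u(\pm\ell_A\pm'\ell_B)\cos\theta_0-(u+C)(\ell_A+\ell_B).
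\]
For each choice of signs, a suitable $\theta_0$ makes this at least
\[
\Delta:=\sqrt{d^2+u^2(\ell_A-\ell_B)^2}-(u+C)(\ell_A+\ell_B).
\]
If $\mu\Delta\ge1$, integration over $s$ and H\"older's inequality on $X$ give
\[
|\langle g,P_+f\rangle|\le C\delta^{-4}e^{-\mu\Delta}\big(\eps(f)\eps(g)\big)^{1-\delta}.
\]
We choose
\[
u=\frac{d}{2(\ell_A\ell_B)^{1/4}(\sqrt{\ell_A}+\sqrt{\ell_B})},\qquad\text{so that}\qquad u\Delta=\frac{d^2}{2(\sqrt{\ell_A}+\sqrt{\ell_B})^2}-O(d).
\]
For large $d$, Prop.~\ref{prop:upper} applies with $y=\mu\Delta-O(\log d)$. It gives $\log E\le-2\pi u\,(\mu\Delta-O(\log d))$, which is~\eqref{eq:gauss}.
\QED

\pf[ of Theorem~\ref{thm:2}, upper bound]
Fix $0<\delta<\frac12$ and translate $A$ into a slab $\{-\ell<x<0\}$. We use Lemma~\ref{lem:interval}, with $\delta/2$ in place of $\delta$, on the lines $\theta_0=0,\pi$. By (i) and H\"older's inequality on $X$, there are $\tau$ and $K\ge1$ such that
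\begin{equation}\label{eq:low}
\|e^{-\tau|H|}f\|\le K\,\eps(f)^{1-\delta/2}\qquad\text{for all unit vectors }f\in\sK(A).
\end{equation}

Suppose that $\eps(g)=\|P_+g\|$. In the other case the circle below is replaced by its complex conjugate. Put $\gamma=\pi\delta$ and
\[
t(\zeta)=d\,\frac{\ri\zeta\sin\gamma}{1-\zeta\cos\gamma},\qquad\im t(e^{\ri v})=d\sin\gamma\,\frac{\cos v-\cos\gamma}{|1-e^{\ri v}\cos\gamma|^2}.
\]
This maps the unit disc onto a disc in the cut plane whose boundary passes through $\pm d$, and $t(0)=0$. So $\log|w(0)|$ is at most the mean of $\log|w(t(e^{\ri v}))|$ over $v$.

We estimate this mean by~\eqref{eq:w}. The factor $e^{-\mu|\im t|}$ is present for all $v$. The factor $\eps(g)$ is present where $\im t<0$, which is a fraction $1-\delta$ of all $v$. By~\eqref{eq:low}, the factor $Ke^{\mu\tau}\eps(f)^{1-\delta/2}$ is present where $|\im t|\ge\tau$, which for large $d$ is a fraction at least $1-\delta/2$. Since $\im t$ has mean zero, $|\im t|$ has mean $I_\gamma d$, where
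\[
I_\gamma=\frac{\sin\gamma}\pi\int_{\gamma<|v|<\pi}\frac{\cos\gamma-\cos v}{|1-e^{\ri v}\cos\gamma|^2}\,\dd v .
\]
Altogether
\[
|\langle g,P_+f\rangle|\le Ke^{\mu\tau}e^{-\mu I_\gamma d}\big(\eps(f)\eps(g)\big)^{1-\delta},
\]
uniformly in $B$. Prop.~\ref{prop:upper} bounds the limit superior in the theorem by $-2\pi\mu I_\gamma/\gamma$. As $\gamma\to0$ the integrand in $I_\gamma$ tends to $\frac12$, so $\liminf I_\gamma/\gamma\ge1$ by Fatou's lemma.
\QED

\section{Proof of the lower bounds}

In each case we construct test functions for Prop.~\ref{prop:lower}.

\pf[ of Theorem~\ref{thm:1}, lower bound]
As $Y$ is compact, $\mu$ is an eigenvalue of $|H_Y|$, and we work in one fibre with $\lambda=\mu$. By (ii) we may define $f_j\in\sK(A)$ and $g_j\in\sK(B)$, $j=0,1$, by
\[
\tilde f_j(\theta)=(\theta-\tfrac\pi2)^j\,e^{\kappa\theta+(\theta-\pi/2)^2},\qquad\widetilde{g_j^\flat}(\theta)=(\theta-\tfrac\pi2)^j\,e^{\kappa(\pi-\theta)+(\theta-\pi/2)^2},\qquad\kappa>0 .
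\]
Then $\|P_+f_j\|,\|P_-g_j\|\le C$ and $\|f_j\|,\|g_j\|\le Ce^{\pi\kappa}$. Taking $\theta_0=\pi/2$ in~\eqref{eq:pair} gives
\[
c_{ij}=e^{\pi\kappa}\int_\R(\ri s)^{i+j}e^{-2s^2-\mu d\cosh s}\,\dd s .
\]
This matrix is diagonal, and $c\ge C^{-1}d^{-3/2}e^{\pi\kappa-\mu d}$. Choose $e^{\pi\kappa}=C'd^{3/2}e^{\mu d}$ with $C'$ so large that the hypothesis of Prop.~\ref{prop:lower} holds strictly. Then $E\ge C^{-1}d^{-6}e^{-4\mu d}$. By continuity the same follows after cutting off the four functions to long enough slabs.
\QED

The other two proofs use the functions $\phi_{r,q}$ of Lemma~\ref{lem:phi}. By finite propagation speed, $\phi_{r,q}(\pm H-\mu)$ enlarges supports by at most $r$.

\pf[ of Theorem~\ref{thm:2}, lower bound]
We may assume $A\subset\{x>0\}$, and we take $B=\{x<-d\}$. Fix $\eta>0$, and let $\Pi$ be the spectral projector of $H$ for $[-\mu-\eta,-\mu]$. By (i) it has infinite rank. Choose a ball $A_0$ and $r>0$ such that the closed $r$-neighborhood of $A_0$ lies in $A$.

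Suppose that $\xi=\Pi\xi$ vanishes on $A_0$. Then so do all $H^n\xi$. Hence the solution $e^{-\tau H}\xi$ of $(-\partial_\tau^2+H^2)u=0$ vanishes on $\R\times A_0$. This equation is elliptic with scalar principal symbol, so $\xi=0$ by unique continuation~\cite{Aronszajn}. It follows that $\Pi\sK(A_0)$ is dense in $\Pi\sK$. In particular $\Pi$ is injective on some two-dimensional subspace $V\subset\sK(A_0)$.

By Lemma~\ref{lem:phi}, the operator $\phi_{r,q}(H-\mu)$ is $O(q^2)$ on $P_+\sK$, while on $\Pi\sK$ it is bounded below by a quantity growing exponentially in $q$. Fixing a large $q$, we find $f_0,f_1\in\phi_{r,q}(H-\mu)V\subset\sK(A)$ such that
\[
\xi_j:=\Pi f_j\ \text{ are orthonormal},\qquad\|P_+f_j\|\le\tfrac18 .
\]
These vectors do not depend on $d$.

Next we approximate $\xi_j$ from $B$. Let $0\le\zeta\le1$ be a continuous function, equal to $1$ on $[-\mu-\eta,\mu+\eta]$ and supported in $[-\mu-2\eta,\mu+2\eta]$. On the line $\theta_0=\pi$, let $U_d$ be multiplication by $e^{\lambda d\sin\theta}=e^{-\ri\lambda d\sinh s}$, and put
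\[
\Theta_j=\zeta(-\ri d^{-1}\partial_s)\,U_d\,\tilde\xi_j .
\]
The Fourier transform of $\Theta_j$ in $s$ is supported within $(\mu+2\eta)d$ of the origin. So $\Theta_j$ extends to the Hardy space of the strip, with norm at most $e^{\pi(\mu+2\eta)d}$ on the line $\theta_0=0$. By (ii) and a translation, $\tilde g_j=e^{-\lambda d\sin\theta}\Theta_j$ defines $g_j\in\sK(B)$ with
\[
\|P_-g_j\|\le1,\qquad\|g_j\|\le2e^{\pi(\mu+2\eta)d}.
\]

On $\theta_0=\pi$ we have $\tilde g_j=\zeta(-\ri d^{-1}\partial_s-\lambda\cosh s)\tilde\xi_j$. As $d\to\infty$, the operator in the argument converges to $-\lambda\cosh s$ on a common core, hence in the strong resolvent sense. Therefore $P_-g_j\to\xi_j$~\cite[Thms.~VIII.20, VIII.25]{RS}. Since $\langle g_i,f_j\rangle=0$,
\[
c_{ij}=-\langle P_-g_i,f_j\rangle\longrightarrow-\delta_{ij}.
\]
For large $d$, Prop.~\ref{prop:lower} gives $E\ge C^{-1}e^{-2\pi(\mu+2\eta)d}$, and $\eta$ was arbitrary.
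\QED

\pf[ of Theorem~\ref{thm:3}, lower bound]
In case (b) we restrict to a fibre with $\lambda=\mu$, which reduces the construction to case (a) with $D=2$. So consider case (a), with both centres on the $x$-axis. Define $\theta_*\in(0,\pi)$ by
\[
\mathsf c=\cos\tfrac{\theta_*}2,\qquad\mathsf s=\sin\tfrac{\theta_*}2,\qquad\mathsf c^2=\frac{\sqrt{\ell_A}}{\sqrt{\ell_A}+\sqrt{\ell_B}} .
\]

Let $f_\circ$ and $g_\circ$ be constant spinors $u,u'$ multiplied by smooth probability densities supported within $1/d$ of the centres of $A$ and $B$. We can arrange that their first Sobolev norms are $O(d^D)$. Write $z=\mu\cos\theta$ and $\varkappa=\mu\sin\theta$. We have $(H-z)^{-1}=(H+z)(-\nabla^2+\varkappa^2)^{-1}$, and the last factor has the kernel
\[
(2\pi)^{-(D-1)/2}\,(\varkappa/|x|)^{(D-3)/2}K_{(D-3)/2}(\varkappa|x|).
\]
The large argument asymptotics of the Bessel function and its derivative give
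\begin{equation}\label{eq:G}
G(z):=\langle g_\circ,(H-z)^{-1}f_\circ\rangle=d^{1-D/2}e^{-\varkappa d}\,b_d(\theta),\qquad|b_d(\theta)|\le Ce^{C\cosh s},
\end{equation}
on each closed substrip of $0<\theta_0<\pi$. Moreover $b_d$ converges locally uniformly to a nowhere vanishing multiple of $\langle u',(\ri\varkappa\alpha+\mu\beta+z)u\rangle$. We choose $u,u'$ such that this limit is non-zero at $\theta_*$.

Put $N=3D+4$, $r_A=\ell_A/2-1/d$, $r_B=\ell_B/2-1/d$, and
\[
q_A=\sqrt{2\mu}\Big(\mathsf c^3d+\frac{\mathsf sN\log d}{2\mu}\Big),\qquad q_B=\sqrt{2\mu}\Big(\mathsf s^3d+\frac{\mathsf cN\log d}{2\mu}\Big).
\]
With $\phi_A=\phi_{r_A,q_A}$, $\phi_B=\phi_{r_B,q_B}$ and $z_*=\mu\cos\theta_*$, define for $j=0,1$
\[
f_j=(H-z_*)^j\phi_A(H-\mu)f_\circ\in\sK(A),\qquad g_j=(H-z_*)^j\phi_B(-H-\mu)g_\circ\in\sK(B).
\]
By Lemma~\ref{lem:phi}(a) we have $\|P_+f_j\|\,\|P_-g_i\|\le Cd^{2D+4}$, and
\begin{equation}\label{eq:norms}
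\log\big(\|f_j\|\,\|g_i\|\big)\le\frac\pi8\Big(\frac{q_A^2}{r_A}+\frac{q_B^2}{r_B}\Big)+O(\log d)=\frac{\pi\mu d^2}{2(\sqrt{\ell_A}+\sqrt{\ell_B})^2}+O(d\log d).
\end{equation}

It remains to estimate $c_{ij}$. Let $\Theta(z)=(z-z_*)^{i+j}\phi_A(z-\mu)\phi_B(-z-\mu)$. The operator $(\Theta(H)-\Theta(z))(H-z)^{-1}$ enlarges supports by at most $r_A+r_B$. Hence $\langle g_i,(H-z)^{-1}f_j\rangle=\Theta(z)G(z)$. We insert this into
\[
\operatorname{sgn}H=\frac1\pi\int_\R(H-\ri t)^{-1}\,\dd t ,
\]
whose contour is the line $\theta_0=\pi/2$. By~\eqref{eq:G} we may shift the contour for large $d$, and obtain
\[
c_{ij}=\frac1{2\pi}\int_\R\Theta(z)\,G(z)\,\varkappa\,\dd s,\qquad\theta=\theta_*+\ri s .
\]

Now use Lemma~\ref{lem:phi}(b), with $p=\sqrt{2\mu}\sin\frac\theta2$ for $\phi_A$ and $p=\sqrt{2\mu}\cos\frac\theta2$ for $\phi_B$. The exponent in the integrand becomes
\[
\mu d\,\Phi(\theta)+N\log d\,\cosh\tfrac s2,\qquad\Phi(\theta)=2\mathsf c^3\sin\tfrac\theta2+2\mathsf s^3\cos\tfrac\theta2-\sin\theta .
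\]
One checks that $\Phi(\theta_*)=\Phi'(\theta_*)=0$, that $\Phi''(\theta_*)=\frac34\sin\theta_*$, and that
\[
\re\Phi(\theta_*+\ri s)=\sin\theta_*\,(\cosh\tfrac s2-\cosh s)\le-\tfrac34\sin\theta_*\,(\cosh s-1).
\]
After the substitution $s=v/\sqrt d$, dominated convergence yields
\[
d^{-N+(D-3+i+j)/2}\,c_{ij}\longrightarrow b\int_\R(-\ri\mu v\sin\theta_*)^{i+j}\,e^{-\frac38\mu v^2\sin\theta_*}\,\dd v
\]
with a constant $b\ne0$. The limit is an invertible matrix, so $c\ge C^{-1}d^{N+(1-D)/2}$. This exceeds any fixed multiple of $d^{2D+4}$ for large $d$. Prop.~\ref{prop:lower} and~\eqref{eq:norms} complete the proof.
\QED

\appendix
\section{Three analytic lemmas}

We write $s_n$ for the $n$-th singular value of an operator.

\begin{lemma}\label{lem:sv}
If $\partial A$ is compact and $\dist(A,B)\ge\rho$, then
\[
s_n(1_BP_+1_A)\le C\exp\big(-n^{1/(D+2)}/C\big),
\]
where $C$ depends on the same data as in Thm.~\ref{thm:1}.
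\end{lemma}

\pf
We treat the adjoint. Let $R=R(z)=(H-z)^{-1}$ and let $N\ge1$ be an integer. For $j=1,\dots,N$ let $\chi_j$ be the piecewise linear function of $\dist(\cdot,A)$ that falls from $1$ to $0$ on $[(j-1)\rho/N,\,j\rho/N]$. Then $V_j=[H,\chi_j]$ is a multiplication operator of norm at most $N/\rho$. It is supported in the compact set $K=\{\dist(\cdot,\partial A)\le\rho\}$.

We have $\chi_jR1_B=RV_jR1_B$, $1_A=1_A\chi_1$ and $V_j=V_j\chi_{j+1}$. Hence
\begin{equation}\label{eq:chain}
1_AR1_B=1_AR\,(V_1R)\cdots(V_NR)\,1_B .
\end{equation}
For imaginary $z$ we have $\|R\|\le1/\mu$ and $\|HR\|\le1$. By interior elliptic regularity, $R$ then maps into the first Sobolev space near $K$, uniformly in $z$. Weyl's law gives $s_k(1_KR)\le Ck^{-1/(D-1)}$. Choose $k=O(N^{D-1})$ such that $s_k(V_jR)\le1/e$ for all $j$. The product inequality for singular values and~\eqref{eq:chain} show that $1_AR1_B$ lies within $\|R\|e^{-N}$ of an operator of rank at most $CN^D$.

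Next write
\[
1_AP_+1_B=\int_\R L(t)\,\dd t,\qquad L(t)=\frac{e^t}{2\pi}\,1_A\big(R(\ri e^t)+R(-\ri e^t)\big)1_B .
\]
For $|\im t|\le\pi/4$ we have $\|R(\pm\ri e^t)\|\le\sqrt2/\max(\mu,|e^t|)$. So $L$ is holomorphic there, and~\eqref{eq:chain} with $N=1$ gives $\|L(t)\|\le Ce^{-|\re t|}$. By Poisson summation,
\[
\Big\|1_AP_+1_B-\frac1N\sum_{|l|\le N^2}L(l/N)\Big\|\le Ce^{-N}.
\]
Each $L(l/N)$ lies within $e^{-N}$ of an operator of rank at most $CN^D$. Therefore $1_AP_+1_B$ lies within $CNe^{-N}$ of an operator of rank at most $CN^{D+2}$.
\QED

In the next two lemmas we use the branch of $\arctan(r/\zeta)$ that is holomorphic outside $[-\ri r,\ri r]$ and vanishes at infinity. Its real part is odd under $\zeta\mapsto-\bar\zeta$. In the right half-plane this real part is $\pi/2$ times the harmonic measure of $[-\ri r,\ri r]$.

\begin{lemma}\label{lem:PW}
Let $F$ be entire of exponential type at most $r$, with $a=\|F\|_{L^2(0,\infty)}$ and $b=\|F\|_{L^2(\R)}<\infty$. For $0<\delta\le\frac12$ and $\nu\in\mathbb C$,
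\[
|F(\nu)|\le C\,\frac{\sqrt r}\delta\,a^{1-\delta}b^\delta\exp\Big[\frac r{\pi\delta}\big(|\nu|-\re\nu\big)+3r|\nu|\Big],
\]
where $C$ is a numerical constant.
\end{lemma}

\pf
We may assume that $F\ne0$ and, by continuity in $r$, that its type is less than $r$. Define
\[
\mathcal B(\zeta)=\int_0^\infty F(\nu)e^{\nu\zeta}\dd\nu\quad(\re\zeta<0),\qquad\mathcal B(\zeta)=-\int_{-\infty}^0F(\nu)e^{\nu\zeta}\dd\nu\quad(\re\zeta>0).
\]
By the Paley-Wiener theorem, $\mathcal B$ is holomorphic outside a compact subset of the open segment $(-\ri r,\ri r)$, and
\[
F(\nu)=-\frac1{2\pi\ri}\oint\mathcal B(\zeta)e^{-\nu\zeta}\,\dd\zeta .
\]
The Hardy norm of $\mathcal B$ is $\sqrt{2\pi}\,a$ in the left half-plane and at most $\sqrt{2\pi}\,b$ in the right one. The two boundary values agree outside the segment. Hence $\mathcal B(\zeta)\,(a/b)^{\frac2\pi\arctan(r/\zeta)}$ has Hardy norm at most $Ca$ in the right half-plane.

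We integrate over the circle with centre $r\cot\pi\delta$ and radius $r'=r/\sin\pi\delta$, which passes through $\pm\ri r$. On its right arc the harmonic measure of the segment equals $\delta$. The pointwise bound for Hardy functions thus gives
\[
|\mathcal B(\zeta)|\le Ca^{1-\delta}b^\delta\,|\re\zeta|^{-1/2}
\]
on the whole circle. Furthermore,
\[
\oint|\re\zeta|^{-1/2}|\dd\zeta|=\sqrt{r'}\int_{-\pi}^\pi|\cos v-\cos\pi\delta|^{-1/2}\dd v\le C\sqrt r/\delta .
\]
On the circle $\re(-\nu\zeta)\le r'(|\nu|-\cos(\pi\delta)\re\nu)$. The inequalities $r'\le r/(\pi\delta)+r$ and $r'(1-\cos\pi\delta)\le r$ finish the proof.
\QED

The next functions show that the exponent in Lemma~\ref{lem:PW} is sharp for small $\delta$. They are Fourier transforms of functions closely related to the modular eigenfunctions of an interval~\cite{CH}.

\begin{lemma}\label{lem:phi}
For $r>0$ and $q\ge1$ let
\[
\phi_{r,q}(\nu)=\frac1{2\pi\ri}\oint\exp\Big(-\nu\zeta+\frac{q^2}{4r}\arctan\frac r\zeta\Big)\dd\zeta ,
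\]
where the contour encircles $[-\ri r,\ri r]$. The following holds uniformly for $r$ in compact subsets of $(0,\infty)$.
\begin{enumerate}
\item[(a)] $\phi_{r,q}$ is real on $\R$ and is the Fourier transform of a bounded function supported in $[-r,r]$. It is bounded by $Ce^{\pi q^2/(8r)}$ on $\R$, and by $Cq^2$ on $[0,\infty)$.
\item[(b)] For $\re p\ge p_0>0$ we have $|\phi_{r,q}(-p^2)|\le C\sqrt q\,e^{q\re p+C|p|^2}$, where $C$ depends on $p_0$. Locally uniformly in $\re p>0$,
\[
\phi_{r,q}(-p^2)=(1+o(1))\sqrt{\frac q{8\pi p^3}}\;e^{qp},\qquad q\to\infty .
\]
\end{enumerate}
\end{lemma}

\pf
(a) Reality follows by complex conjugation. Collapsing the contour onto the segment gives the Fourier representation and the first bound, since $|\re\arctan(r/\zeta)|\le\pi/2$. For $\nu\ge0$ take the boundary of the right half-disc of radius $2r+q^2$, passing along the left bank of the segment. On this contour the integrand is bounded by a numerical constant.

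(b) If $|p|\le q/(4r)$, take the circle $\zeta=qe^{\ri v}/(2p)$, on which $|\zeta|\ge2r$. Expanding the arctangent gives
\[
\phi_{r,q}(-p^2)=\frac q{4\pi p}\int_{-\pi}^\pi e^{\ri v}\exp\big(qp\cos v+O(|p|^3/q)\big)\,\dd v .
\]
Both claims follow by Laplace's method. If $|p|>q/(4r)$, the circle $|\zeta|=2r$ gives the bound $Ce^{C|p|^2}$.
\QED

\end{document}
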